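\documentclass[letterpaper,11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\def\Z{{\mathbf Z}}
\def\Q{{\mathbf Q}}
\def\C{{\mathbf C}}
\def\A{{\mathbf A}}
\def\P{{\mathbf P}}
\def\cD{\mathcal{D}}
\def\cG{\mathcal{G}}
\def\cH{\mathcal{H}}
\def\cK{\mathcal{K}}
\def\cO{\mathcal{O}}
\def\cR{\mathcal{R}}
\def\cS{\mathcal{S}}
\def\cT{\mathcal{T}}
\def\de{\partial}
\def\Gr{{\rm Gr}}
\def\Jac{{\rm Jac}}
\def\al{\widetilde{\alpha}}
\def\bU{\widetilde{b}_U}
\def\bgl{\widetilde{b}^{\,\rm gl}_U}
\def\oG{\overline{\mathcal{G}}}

\begin{document}

\title[Bernstein-Sato polynomials of complete intersections]{Bernstein-Sato polynomials of complete intersections via hypersurfaces}
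\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Dirks, Musta\c{t}\u{a}, and Olano showed that the minimal exponent of a complete intersection $Z=V(f_1,\ldots,f_r)$ equals that of $g=\sum_if_iy_i$ on the open set $U=\{y\neq 0\}$. We extend this result from one root to the whole Bernstein-Sato polynomial, with multiplicities. We show that a global microlocal $b$-function of $g\vert_U$ is given by a functional equation involving the Jacobian ideal of $Z$, and that it equals $b_Z(s)/(s+r)$ when $Z$ is Du Bois. Such an equality is false for the usual reduced Bernstein-Sato polynomial of $g\vert_U$: in general neither polynomial divides the other, and $b_Z(s)$ is not determined by the local singularities of $g\vert_U$. We give sharp ranges, of roots and of dimensions, in which the two polynomials agree. In particular, the minimal exponent has the same multiplicity in both. When it is an integer $\geq r$, we compute this multiplicity from the weight filtration on local cohomology.
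\end{abstract}

\maketitle

\section{Introduction}

Consider a nonempty local complete intersection subscheme $Z$, of pure codimension $r$, in a smooth irreducible complex variety $X$ of dimension $n$. Chen, Dirks, Musta\c{t}\u{a}, and Olano \cite{CDMO} attached to $Z$ a \emph{minimal exponent} $\al(Z)$, generalizing Saito's invariant of hypersurfaces \cite{Saito}. They showed that $Z$ is Du Bois if and only if $\al(Z)\geq r$, and that it has rational singularities if and only if $\al(Z)>r$. Their main theorem identifies $\al(Z)$ with the minimal exponent of an auxiliary hypersurface. The minimal exponent of a hypersurface records only one root of its Bernstein-Sato polynomial. The purpose of this paper is to extend that theorem to all the roots and their multiplicities.

The problem is local, so we assume throughout that $X$ is affine and that $Z$ is defined by an ideal $I=(f_1,\ldots,f_r)$, with $r\geq 2$. We do not assume that $Z$ is reduced. Put
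$$Y=X\times\A^r,\qquad U=X\times\big(\A^r\smallsetminus\{0\}\big),\qquad g=\sum_{i=1}^rf_iy_i,$$
and let $\bU(s)=b_{g\vert_U}(s)/(s+1)$ be the reduced Bernstein-Sato polynomial of $g\vert_U$. Then \cite[Theorem~1.1]{CDMO} says that the largest root of $\bU(s)$ is $-\al(Z)$.

The subscheme $Z$ has its own Bernstein-Sato polynomial $b_Z(s)$, see \cite{BMS}. It equals $b_g(s)/(s+1)$ by \cite{Mustata}, and it vanishes at $-r$ by \cite[Proposition~6.1]{CDMO}. Answering a question in \cite{CDMO}, Dirks \cite{Dirks} proved that the largest root of $b_Z(s)/(s+r)$ is also $-\al(Z)$. One is thus led to ask whether
\begin{equation}\label{eq_naive}
b_Z(s)=(s+r)\cdot\bU(s).
\end{equation}
Dirks, Olano, and Raychaudhury \cite{DOR} have studied the integer roots of both sides. They pose a conjecture on Bernstein-Sato polynomials whose aim is to link the integer roots of $b_Z(s)/(s+r)$ to the unipotent vanishing cycles of $g\vert_U$.

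We will see that (\ref{eq_naive}) is false, but that it becomes true for all Du Bois $Z$ if the functional equation on $U$ is required to be global. Let $\widetilde{B}_g$ be Saito's microlocal module, with generator $\delta_g$ over $\widetilde{\cR}=\cD_Y\langle z,\de_z,\de_z^{-1}\rangle$ (the notation is recalled in Section~\ref{sec_review}). We define the \emph{global microlocal $b$-function} $\bgl(s)$ as the monic generator of the ideal of those $b\in\C[s]$ such that
\begin{equation}\label{eq_global}
b(s)\delta_g\in\Gamma(U,V^1\widetilde{\cR})\cdot\delta_g+\Gamma(U,V^{\gamma}\widetilde{B}_g)\quad\text{for every}\quad\gamma\in\Q.
\end{equation}
On an affine open subset of $Y$, this recipe gives the usual reduced Bernstein-Sato polynomial, but $U$ is not affine. On the side of $Z$, let $B$ be the direct image of $\cO_X$ by the graph embedding of $(f_1,\ldots,f_r)$, with generator $\delta$ over $\cR=\cD_X\langle t_i,\de_{t_i}\rangle$. The polynomial $b_Z(s)$ is defined by the condition $b(s)\delta\in V^0\cR\cdot I\delta$. We denote by $\Jac\subseteq\cO_X$ the ideal locally generated by the $r\times r$ minors of the Jacobian matrix of $f_1,\ldots,f_r$.

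\begin{thm}\label{thm_main}
For every complete intersection $Z$ as above, the following hold:
\begin{enumerate}
\item[i)] $\bgl(s)$ is the monic polynomial $b(s)$ of least degree such that
$$b(s)\delta\in V^0\cR\cdot(I+\Jac)\delta.$$
\item[ii)] $b_Z(s)$ is equal to either $\bgl(s)$ or $(s+r)\bgl(s)$.
\item[iii)] If $Z$ is Du Bois, then $b_Z(s)=(s+r)\bgl(s)$.
\end{enumerate}
\end{thm}

We next compare $\bgl(s)$ with $\bU(s)$. Let $a$ and $a'$ be the smallest and the largest integer roots of $\bU(-s)$, with $a=\infty$ and $a'=-\infty$ if there are none. We write $\cH$ for the local cohomology module $\cH^r_Z(\cO_X)$, and $O_j\subseteq\cH$ for the subsheaf annihilated by $I^{j+1}$.

\begin{thm}\label{thm_compare}
There is a finite set $E\subseteq\Z$ such that
$$\bgl(s)=\bU(s)\cdot\prod_{\mu\in E}(s+\mu).$$
Moreover, the following hold:
\begin{enumerate}
\item[i)] Every $\mu\in E$ satisfies $\mu\geq r$ and $\mu>a$.
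\item[ii)] Let $j\geq 1$. If $\cD_X\cdot O_j\neq\cD_X\cdot O_{j-1}$, then $\bgl(-r-j)=0$. The converse holds when $r+j>a'$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor_range}
If $Z$ is singular and Du Bois, then $(s+r)\bU(s)$ divides $b_Z(s)$. The quotient is a product of distinct factors $s+\mu$, with $\mu$ an integer such that
$$\lceil\al(Z)\rceil\leq a<\mu\leq n+r-1-\lceil\al(Z)\rceil.$$
In particular, $b_Z(s)/(s+r)$ and $\bU(s)$ have the same roots greater than $-a-1$, with the same multiplicities. Equality (\ref{eq_naive}) holds if $a=\infty$ or if
$$\dim(Z)\leq 2\big(\lceil\al(Z)\rceil-r\big)+1,$$
hence for all rational singularities of dimension at most $3$.
\end{cor}

In the notation of \cite{DOR}, this gives $\al_{\Z}(Z)=\al_{\Z}(g\vert_U)$ for every Du Bois complete intersection. Our next result shows that the restrictions in the above statements are needed.

\begin{thm}\label{thm_examples}
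There are the following examples with $r=2$.
\begin{enumerate}
\item[i)] For every $d\geq 2$, there are complete intersections $Z,Z'\subseteq\A^{2d}$ of minimal exponent $d$, whose associated hypersurfaces in $U$ have the same singularities up to \'etale equivalence, such that $\bU(s)=(s+d)(s+d+\tfrac12)$ in both cases and
$$b_{Z'}(s)=(s+2)\bU(s),\qquad b_Z(s)=(s+2)(s+d+1)\bU(s).$$
\item[ii)] For every $p\geq 2$, there is a reduced complete intersection $Z$ with $\al(Z)=2-\tfrac{1}{p(p+1)}$ such that $b_Z(s)=\bgl(s)$ and $\bU(s)$ does not divide $b_Z(s)/(s+2)$.
\end{enumerate}
\end{thm}

By i), no invariant of the local singularities of $g\vert_U$ can replace $\bgl(s)$ in Theorem~\ref{thm_main}iii). The same examples show that both bounds on $\mu$ and the bound on $\dim(Z)$ in Corollary~\ref{cor_range} are sharp. By ii), the hypothesis $\al(Z)\geq r$ cannot be relaxed to $\al(Z)\geq r-\epsilon$ for any $\epsilon>0$.

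The factor $s+r$ in Theorem~\ref{thm_main}iii) comes from an argument with weights, which also gives the following refinement of the theorems in \cite{CDMO} and \cite{Dirks}. Here $W_{\bullet}\cH$ is the weight filtration of the mixed Hodge module $\cH$, whose lowest piece is $W_{n+r}\cH$.

\begin{thm}\label{thm_weights}
If $Z$ is singular, then $-\al(Z)$ has the same multiplicity $m$ as a root of $b_Z(s)/(s+r)$ and as a root of $\bU(s)$. If $\al(Z)=r+k$ for an integer $k\geq 0$, then
$$m=\min\{\ell\mid O_k\subseteq W_{n+r+\ell}\cH\}.$$
\end{thm}

That this minimum is positive was proved by Chen, Dirks, and Musta\c{t}\u{a} \cite[Theorem~1.4]{CDM}. For the relation between weights and multiplicities in the case of hypersurfaces, see \cite{Olano}, \cite{DLY}, and \cite{LY}.

Finally, the polynomial $\bU(s)$ also has an exact description in terms of $Z$, with no condition on the singularities. Recall that $\al(Z)$ is defined by the position of the Hodge pieces $F_qB$ in the $V$-filtration. The next result computes the whole $b$-function of $F_qB$. On taking largest roots, it gives back \cite[Theorem~1.1]{CDMO}, see Remark~\ref{rmk_recover}. For hypersurfaces, compare \cite[Section~6]{MP}.

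\begin{thm}\label{thm_Fq}
For every $q\geq n$, the monic polynomial $b(s)$ of least degree such that $b(s)F_qB\subseteq V^1\cR\cdot F_qB$ is $(s+r)\cdot\bU(s-q)$.
\end{thm}

The proofs rely on the comparison of $V$-filtrations in \cite{CDMO} and on the work of Chen and Dirks \cite{CD}. From Dirks \cite{Dirks} we take the submodule $\cT$ of the Verdier specialization of $B$, and the idea of comparing it with the filtration generated by $\delta$. The fact that $b_Z(s)$ and $\bU(s)$ can differ only by distinct factors $s+r+j$, with $j\in\Z_{\geq 0}$, belongs to this circle of ideas (see also \cite{DOR}), and we do not claim it as new. The new points are that $\cT$ is generated by the Jacobian ideal, and the computation of weights in Section~\ref{sec_weights}. Functional equations with Jacobian ideals are classical for hypersurfaces, and Torrelli \cite{Torrelli} used them for a function on a complete intersection.

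Two points are not settled here. We have no geometric criterion to decide which integers in $(a,a']$ lie in $E$, nor one to decide the alternative in Theorem~\ref{thm_main}ii) for an arbitrary $Z$ that is not Du Bois.

\medskip

\noindent{\bf Outline of the paper}. Section~\ref{sec_review} collects the results that we quote. In Section~\ref{sec_mult} we express the multiplicities of the roots of $b_Z$, $\bgl$, and $\bU$ inside a single module and deduce Theorem~\ref{thm_Fq}. Section~\ref{sec_Jac} deals with the Jacobian ideal and proves Theorem~\ref{thm_compare}, together with the first two parts of Theorem~\ref{thm_main}. The last part of Theorem~\ref{thm_main}, Corollary~\ref{cor_range}, and Theorem~\ref{thm_weights} are proved in Section~\ref{sec_weights}. The examples are in Section~\ref{sec_examples}.

\section{Review of $V$-filtrations and $b$-functions}\label{sec_review}

We identify quasi-coherent sheaves on $X$ and $Y$ with their modules of global sections. For a nonzero $b\in\C[s]$, we write $m_{\mu}(b)$ for the multiplicity of $-\mu$ as a root of $b$. Our conventions are those of \cite[Section~2]{CDMO}.

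\subsection*{The module $B$}
We grade $\cR=\bigoplus_k\cR_k$ by $\deg(t_i)=1$, $\deg(\de_{t_i})=-1$, and $\deg(\cD_X)=0$. Thus $V^k\cR=\bigoplus_{i\geq k}\cR_i$ and $V^1\cR=\sum_it_iV^0\cR=\sum_iV^0\cR\, t_i$. The operator $s=-\sum_i\de_{t_i}t_i$ satisfies
\begin{equation}\label{eq_s}
s+r=-\sum_{i=1}^rt_i\de_{t_i}\qquad\text{and}\qquad sP=P(s-k)\quad\text{for}\quad P\in\cR_k.
\end{equation}
We have $B=\bigoplus_{\alpha}\cO_X\de_t^{\alpha}\delta$, with $t_i\delta=f_i\delta$ and $\xi\delta=-\sum_i\xi(f_i)\de_{t_i}\delta$ for a vector field $\xi$ on $X$. We put $F_qB=\bigoplus_{|\alpha|\leq q}\cO_X\de_t^{\alpha}\delta$.

The Kashiwara-Malgrange filtration $(V^{\gamma}B)_{\gamma\in\Q}$ is decreasing, exhaustive, and discrete. Its terms are finitely generated over $V^0\cR$. We have $V^k\cR\cdot V^{\gamma}B\subseteq V^{\gamma+k}B$, with equality if $k\geq 0$ and $\gamma\gg0$, and $s+\gamma$ is nilpotent on $\Gr_V^{\gamma}B$. By \cite[Theorem~1]{BMS}, for $h\in\cO_X$ and $\gamma>0$, we have $h\delta\in V^{>\gamma}B$ if and only if $h$ lies in the multiplier ideal $\mathcal{J}(I^{\gamma})$.

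The minimal exponent is characterized as follows. For $\gamma\leq r$, we have $\al(Z)\geq\gamma$ if and only if $\delta\in V^{\gamma}B$. For $\gamma\in(r-1,r]$ and $q\in\Z_{\geq0}$, we have $\al(Z)\geq q+\gamma$ if and only if $F_qB\subseteq V^{\gamma}B$.

Let $G^k=V^k\cR\cdot\delta$. This filtration is exhaustive, so the above properties imply that each $G^k$ contains $V^{\gamma}B$ for $\gamma\gg0$. Note that $G^1=V^0\cR\cdot I\delta$. By definition, $b_Z$ divides $b$ if and only if $b(s)\delta\in G^1$.

\subsection*{The module $\widetilde{B}_g$}
The module $\widetilde{B}_g=\bigoplus_{j\in\Z}\cO_Y\de_z^j\delta_g$ carries the microlocal $V$-filtration. On this module $s=-\de_zz$, and $V^1\widetilde{\cR}=\bigoplus_{l\geq1}\de_z^{-l}\cD_Y[s]$. Let $\widetilde{G}^1=V^1\widetilde{\cR}\cdot\delta_g$. By \cite[Proposition~0.3]{Saito}, $\bU$ divides $b$ if and only if $b(s)\delta_g$ restricts to a section of $\widetilde{G}^1$ over $U$.

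We will also use the following bound \cite[Theorem~0.4]{Saito}. If $h$ is a function on a smooth variety of dimension $e$ and $-\mu$ is a root of $b_h(s)/(s+1)$, then
\begin{equation}\label{eq_Saito_bound}
\mu\leq e-\al(h).
\end{equation}

Giving $y_i$, $z$, and $\de_z^{-1}$ degree $1$, and $\delta_g$ degree $0$, makes $\widetilde{B}_g=\bigoplus_q\widetilde{B}_g^{(q)}$ a graded $\widetilde{\cR}$-module. Let $\varphi\colon\widetilde{B}_g\to B$ be the $\cO_X$-linear map with $\varphi(y^{\alpha}\de_z^j\delta_g)=\de_t^{\alpha}\delta$. It is bijective on each $\widetilde{B}_g^{(q)}$.

\begin{thm}[{\cite[Section~3]{CDMO}}]\label{thm_CDMO}
The map $\varphi$ is $\cD_X$-linear. It transforms the actions of $y_i$, $\de_{y_i}$, $\de_z^{\pm1}$ into those of $\de_{t_i}$, $-t_i$, $1$, and it commutes with $s$ on $\widetilde{B}_g^{(0)}$. Each $V^{\gamma}\widetilde{B}_g$ is graded, and $\varphi(V^{\gamma}\widetilde{B}_g\cap\widetilde{B}_g^{(q)})=V^{\gamma-q}B$.
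\end{thm}

The subspace $\widetilde{G}^1$ is graded too. Its part of degree $q$ is spanned over $\cD_X$ by the elements $\de_z^{-l}y^{\alpha}\de_y^{\beta}s^i\delta_g$, with $l=q+|\beta|-|\alpha|\geq1$. Therefore
\begin{equation}\label{eq_phiG}
\varphi\big(\widetilde{G}^1\cap\widetilde{B}_g^{(q)}\big)=G^{1-q}.
\end{equation}

\subsection*{Specialization and local cohomology}
Put $\cS^{\mu}=\Gr_V^{\mu}B$ and consider the graded $\cR$-modules
$$\cS=\bigoplus_{\mu\in\Q}\cS^{\mu}\qquad\text{and}\qquad\cS^{\Z}=\bigoplus_{\mu\in\Z}\cS^{\mu}.$$
Let $N$ act on $\cS^{\mu}$ as $s+\mu$. It commutes with $\cR$ by (\ref{eq_s}). Each $\cS^{\mu}$ carries the filtration induced by $F$, and the monodromy filtration $W$ of $N$, which we center at $0$. The operators in $\cR$ preserve $W$. Let
$$C=\big[\cS^0\to(\cS^1)^{\oplus r}\to\cdots\to(\cS^{r-1})^{\oplus r}\to\cS^r\big]$$
be the Koszul complex of $t_1,\ldots,t_r$, placed in degrees $0,\ldots,r$, with last differential $(v_i)\mapsto\sum_it_iv_i$. We filter it termwise by $F$ and $W$. Finally, let $\cK\subseteq\cS^r$ be the common kernel of $\de_{t_1},\ldots,\de_{t_r}$.

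The first assertion below comes from the construction of the Verdier specialization as a nearby cycle module, see \cite[2.30]{MHM} and \cite[Section~2]{CD}. The other two are contained in \cite[Theorem~1.2]{CD}.

\begin{thm}\label{thm_Hodge}
Up to shifts in the indexing of $F$ and $W$, the following hold:
\begin{enumerate}
\item[i)] $(\cS^{\Z},F,W)$ underlies a mixed Hodge module on $X\times\A^r$, and a nonzero multiple of $N$ underlies a morphism $\cS^{\Z}\to\cS^{\Z}(-1)$.
\item[ii)] $(C,F,W)$ is a mixed Hodge complex that computes the local cohomology of $\cO_X$ along $Z$. In particular, each complex $\Gr^W_wC$ is strict for $F$, the spectral sequence of $W$ degenerates at $E_2$, and its differential $d_1$ is strict for $F$.
\item[iii)] The $\cD_X$-module $\cK$ underlies $\Q_Z^H[n-r]$, so it is the holonomic dual of $\cH$.
\end{enumerate}
\end{thm}

With our indexing, ii) says that $H^j(C)=0$ for $j<r$ and that the image of $W_w\cS^r$ in $H^r(C)\simeq\cH$ is $W_{n+r+w}\cH$. This isomorphism is made explicit in the proof of \cite[Theorem~1.4]{CDMO}. The $\cD_X$-linear map
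$$\tau\colon B\to\cH,\qquad\tau(h\de_t^{\alpha}\delta)=\left[\frac{\alpha!\,h}{f_1^{\alpha_1+1}\cdots f_r^{\alpha_r+1}}\right],$$
vanishes on $\sum_it_iB$, and hence on $(s+r)B$ and on $G^1$. It also vanishes on $V^{>r}B$, since $s+r$ is invertible on $V^{>r}B/V^{\gamma}B$ for $\gamma\gg 0$. The induced map $\overline{\tau}\colon\cS^r\to\cH$ gives the isomorphism $H^r(C)\simeq\cH$, up to a nonzero scalar on each connected component of $Z$. In particular, its kernel is $\sum_it_i\cS^{r-1}$. Note that $\tau(F_jB)=O_j$. Writing the operators in $V^{-j}\cR$ with the $t_i$ on the left, we get
\begin{equation}\label{eq_tauG}
\tau(G^{-j})=\cD_X\cdot O_j\quad\text{for}\quad j\geq0.
\end{equation}

\section{Multiplicities of roots via the specialization}\label{sec_mult}

The operator $s$ acts locally finitely on $B/V^{\gamma}B$. For $\mu<\gamma$, its generalized eigenspace for the eigenvalue $-\mu$ is canonically isomorphic to $\cS^{\mu}$. Every $u\in B$ thus has \emph{components} $u_{\mu}\in\cS^{\mu}$, which do not depend on $\gamma>\mu$. Only finitely many of those with $\mu<\gamma$ are nonzero, and they all vanish if and only if $u\in V^{\gamma}B$. By (\ref{eq_s}) and the properties of $\tau$, we have
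$$(Pu)_{\mu+k}=Pu_{\mu}\quad\text{for}\quad P\in\cR_k,\qquad\text{and}\qquad\tau(u)=\overline{\tau}(u_r).$$
For a $\C[s]$-submodule $A\subseteq B$, we put $A_{\mu}=\{u_{\mu}\mid u\in A\}$.

\begin{lem}\label{lem_components}
Let $A\subseteq B$ be a $\C[s]$-submodule. Given $v_{\mu}\in A_{\mu}$ for $\mu<\gamma$, almost all zero, there is $w\in A$ with $w_{\mu}=v_{\mu}$ for all $\mu<\gamma$. Consequently, if $A$ contains some $V^{\gamma}B$, then $u\in A$ if and only if $u_{\mu}\in A_{\mu}$ for all $\mu$.
\end{lem}

\begin{proof}
The image of $A$ in $B/V^{\gamma}B$ is stable under $s$, so it is the direct sum of its projections to the generalized eigenspaces.
\end{proof}

We introduce the graded $\cR$-submodules
$$\cG_{\mu}=\sum_{i\in\Z_{\geq0}}\cR\cdot\delta_{\mu-i}\subseteq\cS,$$
and we denote homogeneous parts by superscripts. Note that
\begin{equation}\label{eq_compG}
(G^k)_{\mu}=\sum_{i\geq k}\cR_i\cdot\delta_{\mu-i}=\cG_{\mu-k}^{\mu}.
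\end{equation}
In particular, $\cS^{\Z}$ is the union of the $\cG_{\mu}$ with $\mu\in\Z$. We also have $\cG_{\mu}=0$ for $\mu\ll0$.

An element of an $\cR$-module will be called \emph{torsion} if it is killed by $\de_t^{\alpha}$ for all $\alpha$ with $|\alpha|\gg0$. The torsion elements of $M$ form a submodule $T(M)$.

\begin{lem}\label{lem_torsion}
Let $M$ be a graded subquotient of $\cS$ and let $K\subseteq M$ be the common kernel of the $\de_{t_i}$. Then $K\subseteq M^r$ and $T(M)=\bigoplus_{\alpha}t^{\alpha}K$. In particular, $N\cdot T(M)=0$, and $T(M)^{\mu}=0$ unless $\mu\in\Z_{\geq r}$.
\end{lem}

\begin{proof}
By (\ref{eq_s}), the operator $s+r$ kills $K$. Hence $K\subseteq M^r$ and $NK=0$. The formula for $T(M)$ is Kashiwara's equivalence, applied with $\de_{t_i}$ as coordinates and $-t_i$ as the dual derivations.
\end{proof}

Let $\cT=T(\cS)=\bigoplus_{\alpha}t^{\alpha}\cK$, and let $\oG_{\mu}$ be the inverse image in $\cS$ of $T(\cS/\cG_{\mu})$. The module $\cS/\oG_{\mu}$ has no torsion, and
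\begin{equation}\label{eq_chain}
N\cdot\oG_{\mu}\subseteq\cG_{\mu}\subseteq\cG_{\mu}+\cT\subseteq\oG_{\mu}.
\end{equation}

\begin{prop}\label{prop_mult}
For every $\mu\in\Q$, we have
\begin{align*}
m_{\mu}(b_Z)&=\min\{m\geq0\mid N^m\delta_{\mu}\in\cG_{\mu-1}\},\\
m_{\mu}(\bgl)&=\min\{m\geq0\mid N^m\delta_{\mu}\in\cG_{\mu-1}+\cT\},\\
m_{\mu}(\bU)&=\min\{m\geq0\mid N^m\delta_{\mu}\in\oG_{\mu-1}\},
\end{align*}
and the three polynomials have only rational roots.
\end{prop}

\begin{proof}
Let $b\in\C[s]$ be nonzero. It acts on $\cS^{\mu}$ as $N^{m_{\mu}(b)}$ times a polynomial in $N$ with nonzero constant term. It is therefore enough to show that each of the three polynomials divides $b$ if and only if, for every $\mu$, the element $b(s)\delta_{\mu}$ lies in the corresponding submodule. For $b_Z$, this follows from Lemma~\ref{lem_components} and (\ref{eq_compG}). In particular, $\delta_{\mu}\in\cG_{\mu-1}$ for all but finitely many $\mu$.

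Since $\widetilde{G}^1$ is a quasi-coherent $\cO_Y$-module, $\bU$ divides $b$ if and only if there is $q$ such that $y^{\alpha}b(s)\delta_g\in\widetilde{G}^1$ whenever $|\alpha|=q$. By (\ref{eq_phiG}), this condition reads
\begin{equation}\label{eq_cond1}
\de_t^{\alpha}b(s)\delta\in G^{1-q}\quad\text{for}\quad|\alpha|=q.
\end{equation}
By Lemma~\ref{lem_components} and (\ref{eq_compG}), it is equivalent to
\begin{equation}\label{eq_cond2}
\de_t^{\alpha}b(s)\delta_{\mu}\in\cG_{\mu-1}\quad\text{for}\quad|\alpha|=q\quad\text{and all}\quad\mu.
\end{equation}
Only finitely many $\mu$ impose a condition. Hence (\ref{eq_cond2}) holds for some $q$ if and only if $b(s)\delta_{\mu}\in\oG_{\mu-1}$ for all $\mu$.

We finally consider $\bgl$. The $\cO_Y$-module $V^1\widetilde{\cR}$ is locally free and $r\geq2$, so its sections over $U$ extend to $Y$. For a fixed $\gamma$, condition (\ref{eq_global}) thus says that there is $\widetilde{w}\in\widetilde{G}^1$ such that $y^{\alpha}\big(b(s)\delta_g-\widetilde{w}\big)\in V^{\gamma}\widetilde{B}_g$ for $|\alpha|\gg0$. As $\widetilde{G}^1$ and $V^{\gamma}\widetilde{B}_g$ are graded, we may take $\widetilde{w}$ of degree $0$. By Theorem~\ref{thm_CDMO} and (\ref{eq_phiG}), the condition becomes the existence of $w\in G^1$ with
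$$\de_t^{\alpha}\big(b(s)\delta-w\big)\in V^{\gamma-|\alpha|}B\quad\text{for}\quad|\alpha|\gg0.$$
This means that $b(s)\delta_{\mu}-w_{\mu}\in\cT$ for all $\mu<\gamma$. By Lemma~\ref{lem_components}, such a $w$ exists if and only if $b(s)\delta_{\mu}\in\cG_{\mu-1}+\cT$ for all $\mu<\gamma$. Letting $\gamma$ vary completes the proof.
\end{proof}

Together with (\ref{eq_chain}) and Lemma~\ref{lem_torsion}, the proposition gives the following

\begin{cor}\label{cor_ineq}
For every $\mu$, we have
$$m_{\mu}(\bU)\leq m_{\mu}(\bgl)\leq m_{\mu}(b_Z)\leq m_{\mu}(\bU)+1.$$
The first three numbers are equal if $\mu\notin\Z_{\geq r}$.
\end{cor}

\begin{proof}[Proof of Theorem~\ref{thm_Fq}]
We have $V^0\cR\cdot F_qB=G^{-q}$, hence
$$A:=V^1\cR\cdot F_qB=\sum_it_iG^{-q}\subseteq G^{1-q}.$$
Since $G^{-q}=\cR_0\cdot F_qB+A$ and $s$ commutes with $\cR_0$, the polynomial in the theorem is the minimal polynomial of $s$ on $G^{-q}/A$.

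The submodule $G^{1-q}/A$ is killed by $s+r$, by (\ref{eq_s}). It is nonzero, because $\delta\in G^{1-q}$ and $\tau(\delta)\neq0$, while $\tau(A)=0$.

The quotient $G^{-q}/G^{1-q}$ is generated over $\cR_0$ by the $\de_t^{\alpha}\delta$ with $|\alpha|=q$. It is thus killed by $b(s-q)$ if and only if (\ref{eq_cond1}) holds, and this implies that $\bU$ divides $b$. Conversely, let us check (\ref{eq_cond2}) for $b=\bU$. We only need to consider those $\mu$ with $b_Z(-\mu)=0$. Since $b_Z(s)=b_g(s)/(s+1)$, the bound (\ref{eq_Saito_bound}) gives $\mu<n+r\leq q+r$. The class of $\de_t^{\alpha}\bU(s)\delta_{\mu}$ in $\cS/\cG_{\mu-1}$ is then a torsion element of degree $\mu-q<r$, so it vanishes by Lemma~\ref{lem_torsion}.

The minimal polynomial of $s$ on $G^{-q}/G^{1-q}$ is therefore $\bU(s-q)$. It is prime to $s+r$, since $\bU$ divides $b_Z$ and $b_Z(-r-q)\neq0$. The theorem follows.
\end{proof}

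\begin{rmk}\label{rmk_recover}
Since $\cT$ vanishes in degrees less than $r$, for $\gamma\leq r$ we have $F_qB\subseteq V^{\gamma}B$ if and only if $F_{q+1}B\subseteq V^{\gamma-1}B$. By the definition of the minimal exponent, the largest $\gamma$ with $F_qB\subseteq V^{\gamma}B$ is therefore $\min\{r,\al(Z)-q\}$. For this $\gamma$ we have $G^{-q}\subseteq V^{\gamma}B$ and $A\subseteq V^{\gamma+1}B$, so $-\gamma$ is the largest eigenvalue of $s$ on $G^{-q}/A$. Theorem~\ref{thm_Fq} for $q\gg0$ thus gives $\al(Z)=\al(g\vert_U)$.
\end{rmk}

\section{The Jacobian ideal and the global $b$-function}\label{sec_Jac}

The next result locates $\cT$ with respect to the filtration $\cG_{\bullet}$.

\begin{prop}\label{prop_Jac}
We have $(s+r)\Jac\cdot\delta\subseteq G^1$ and $\cK=\cD_X\cdot\Jac\cdot\delta_r$. In particular, $\cT\subseteq\cG_r$.
\end{prop}

\begin{proof}
The assertions are local, so we may assume that $X$ has algebraic coordinates $x_1,\ldots,x_n$. Consider a minor $h$, say $h=\det(\de_{x_j}f_i)_{1\leq i,j\leq r}$, and let $c_{ij}$ be the cofactors of this matrix. Cramer's rule and the identity $\sum_j\de_{x_j}(c_{ij})=0$ give
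\begin{equation}\label{eq_Cramer}
\de_{t_i}h\delta=-\sum_{j=1}^rc_{ij}\de_{x_j}\delta=-\sum_{j=1}^r\de_{x_j}\cdot(c_{ij}\delta).
\end{equation}
Multiplying by $t_i$ and summing over $i$, we get $(s+r)h\delta\in G^1$.

We claim that $c_{ij}\in\mathcal{J}(I^{r-1})$. We can write
$$c_{ij}\,dx_1\wedge\cdots\wedge dx_n=\pm\Big(\bigwedge_{l\neq i}df_l\Big)\wedge\eta,$$
where $\eta$ is a regular form of degree $n-r+1$. Let $\pi\colon X'\to X$ be a log resolution of $I$. Let $D$ be a prime divisor on $X'$ with $e={\rm ord}_D(I)>0$, and let $v$ be an equation of $D$ at its generic point. At this point we have $\pi^*df_l\in v^e\Omega^1_{X'}(\log D)$. Since $\dim\pi(D)\leq n-r$, the form $\pi^*\eta$ restricts to zero on $D$, so it lies in $v\,\Omega_{X'}^{n-r+1}(\log D)$. Therefore
$$\pi^*(c_{ij}\,dx_1\wedge\cdots\wedge dx_n)\in v^{(r-1)e+1}\Omega_{X'}^n(\log D)=v^{(r-1)e}\Omega^n_{X'},$$
which proves the claim. It follows that $c_{ij}\delta\in V^{>r-1}B$. Taking components of index $r-1$ in (\ref{eq_Cramer}), we obtain $\de_{t_i}h\delta_r=0$. Hence $\cK':=\cD_X\cdot\Jac\cdot\delta_r$ is contained in $\cK$.

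We next show that $\cK'=\cK$ near the generic point of each irreducible component of $Z$. On an open subset of $X$ on which $Z_{\rm red}$ is smooth and irreducible, the $\cD$-module $\cK$ is simple by Theorem~\ref{thm_Hodge}iii). It is thus enough to see that $\cK'$ is nonzero at the generic point. For $h\in\Jac$, we have $\overline{\tau}(h\delta_r)=[h/f_1\cdots f_r]$, and the annihilator of $[1/f_1\cdots f_r]$ is $I$. In characteristic zero, the Jacobian determinant of an Artinian local complete intersection generates its socle \cite{SS}. Hence $\Jac$ is not contained in $I$ at the generic point, as required.

The support of $\cK/\cK'$ thus has dimension less than $n-r$. Its holonomic dual is a submodule of $\cH$ with the same support. But $\cH$ is an increasing union of copies of the Cohen-Macaulay modules $\cO_X/(f_1^k,\ldots,f_r^k)$, so it has no nonzero such submodule. We conclude that $\cK'=\cK$. Finally, $\cT=\cR\cdot\cK\subseteq\cR\cdot\delta_r\subseteq\cG_r$.
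\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}, parts i) and ii)]
Since $\cT\subseteq\cG_r$ and $\cT^{\mu}=0$ for $\mu\notin\Z_{\geq r}$, we have
\begin{equation}\label{eq_T_in_G}
\cT^{\mu}\subseteq\cG_{\mu-1}\quad\text{for all}\quad\mu\neq r.
\end{equation}
Proposition~\ref{prop_mult} gives $m_{\mu}(b_Z)=m_{\mu}(\bgl)$ for $\mu\neq r$. For $\mu=r$, the difference is $0$ or $1$ by Corollary~\ref{cor_ineq}. This proves ii).

For i), let $A=V^0\cR\cdot(I+\Jac)\delta=G^1+\cR_0\cdot\Jac\cdot\delta$, so that
$$A_{\mu}=\cG_{\mu-1}^{\mu}+\cR_0\cdot\Jac\cdot\delta_{\mu}.$$
By Lemma~\ref{lem_components} and Proposition~\ref{prop_mult}, it is enough to show that $A_{\mu}=\cG_{\mu-1}^{\mu}+\cT^{\mu}$ for all $\mu$. For $\mu=r$, this follows from Proposition~\ref{prop_Jac}, since $\cT^r=\cK$ is an $\cR_0$-module. For $\mu\neq r$, the operator $s+r$ is invertible on $\cS^{\mu}/\cG^{\mu}_{\mu-1}$. The first assertion in Proposition~\ref{prop_Jac} then gives $\Jac\cdot\delta_{\mu}\subseteq\cG_{\mu-1}$. In view of (\ref{eq_T_in_G}), both sides are equal to $\cG_{\mu-1}^{\mu}$.
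\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_compare}]
Corollary~\ref{cor_ineq} gives the factorization, with $E\subseteq\Z_{\geq r}$.

We show by induction that $\cG_{\mu-1}\subseteq\cT$ for every integer $\mu\leq a$. This is clear for $\mu\ll0$. If it holds for $\mu$, then
\begin{equation}\label{eq_low}
\cG_{\mu-1}+\cT=\cT=\oG_{\mu-1}.
\end{equation}
If moreover $\mu<a$, then $m_{\mu}(\bU)=0$, so $\delta_{\mu}\in\cT$ and $\cG_{\mu}\subseteq\cT$. Thus (\ref{eq_low}) holds for all integers $\mu\leq a$. By Proposition~\ref{prop_mult}, none of these lies in $E$, which proves i).

Let now $\mu=r+j$, with $j\geq1$. By (\ref{eq_T_in_G}), we have $\bgl(-\mu)=0$ if and only if $\cG_{\mu}\neq\cG_{\mu-1}$. By (\ref{eq_tauG}) and (\ref{eq_compG}), we have
$$\overline{\tau}(\cG_{\mu}^r)=\cD_X\cdot O_j\qquad\text{and}\qquad\overline{\tau}(\cG_{\mu-1}^r)=\cD_X\cdot O_{j-1}.$$
This gives the first assertion in ii).

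Suppose that $\mu>a'$. Then $\delta_{\nu}\in\oG_{\nu-1}$, and hence $\oG_{\nu}=\oG_{\nu-1}$, for every integer $\nu\geq\mu$. It follows that $M=\cS^{\Z}/\cG_{\mu-1}$ is a torsion module. By Lemma~\ref{lem_torsion} we have $M^{r-1}=0$, so $\cG_{\mu-1}$ contains the kernel $\sum_it_i\cS^{r-1}$ of $\overline{\tau}$. The part of degree $r$ of $\cG_{\mu}/\cG_{\mu-1}$ is therefore isomorphic to $\cD_X\cdot O_j/\cD_X\cdot O_{j-1}$. The torsion module $\cG_{\mu}/\cG_{\mu-1}$ is generated by this part, which gives the converse.
\end{proof}

\section{The multiplicity of the minimal exponent and the weight filtration}\label{sec_weights}

We begin with two consequences of Theorem~\ref{thm_Hodge}. The first is a familiar property of nearby cycles.

\begin{lem}\label{lem_index}
For integers $p$, $\mu$, and $\ell\geq-1$, we have $N^{\ell+1}F_p\cS^{\mu}=0$ if and only if $F_p\cS^{\mu}\subseteq W_{\ell}\cS^{\mu}$.
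\end{lem}

\begin{proof}
Consider the Lefschetz decomposition $\Gr^W\cS^{\Z}=\bigoplus_{0\leq c\leq i}N^cP_i$, where $P_i\subseteq\Gr_i^W\cS^{\Z}$ is the primitive part. It is a decomposition of Hodge modules, compatible with the grading. By strictness, $F_p(N^cP_i)=N^cF_{p-c}P_i$.

The two conditions in the lemma say that $F_pM^{\mu}=0$, for the mixed Hodge modules $M=\cS^{\Z}/{\rm Ker}(N^{\ell+1})$ and $M=\cS^{\Z}/W_{\ell}\cS^{\Z}$, respectively. This vanishing can be tested on $\Gr^WM$. The latter is the sum of those $N^cP_i$ with $i-c>\ell$ in the first case, and with $i-2c>\ell$ in the second. In both cases, the condition is that $F_pP_i^{\mu}=0$ for all $i>\ell$.
\end{proof}

Let $d$ denote the differential of $C$. An element $v\in W_wC^j$ with $dv\in W_{w-2}C^{j+1}$ has a class in the $E_2$ term of the spectral sequence of $W$. By Theorem~\ref{thm_Hodge}ii), this term is $\Gr^W_wH^j(C)$.

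\begin{lem}\label{lem_ss}
Suppose that $F_pC^{j-1}=0$. Let $v\in F_pC^j\cap W_wC^j$ be such that $dv\in W_{w-2}C^{j+1}$. If the class of $v$ in $\Gr_w^WH^j(C)$ vanishes, then $v\in W_{w-1}C^j$.
\end{lem}

\begin{proof}
The class of $v$ in $H^j(\Gr^W_wC)$ lies in $F_p$ and in the image of $d_1$. By the strictness of $d_1$, it comes from $F_pH^{j-1}(\Gr^W_{w+1}C)=0$. The image of $v$ in $\Gr^W_wC^j$ is thus a boundary. By the strictness of $\Gr^W_wC$, it is the boundary of an element of $F_p\Gr^W_wC^{j-1}=0$.
\end{proof}

For a subset $A\subseteq\cS^{\mu}$, we call the least $m\geq0$ with $N^mA=0$ the \emph{index} of $A$.

\begin{prop}\label{prop_weights}
Suppose that $\al(Z)=r+k$, with $k\in\Z_{\geq0}$, and let $m=m_{r+k}(\bU)$. Then $F_k\cS^r$ has index $m+1$, and $m=\min\{\ell\mid O_k\subseteq W_{n+r+\ell}\cH\}$.
\end{prop}

\begin{proof}
The hypothesis gives $F_kB\subseteq V^rB$, and hence $F_{k+1}B\subseteq V^{r-1}B$. Therefore
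\begin{equation}\label{eq_vanish}
F_kC^{r-1}=0\qquad\text{and}\qquad F_{k+1}C^{r-2}=0.
\end{equation}
Moreover, $\overline{\tau}(F_k\cS^r)=O_k$ and
\begin{equation}\label{eq_Fk1}
F_{k+1}\cS^{r-1}=\sum_{i=1}^r\de_{t_i}F_k\cS^r=\sum_{|\alpha|=k+1}\cO_X\de_t^{\alpha}\delta_{r+k}.
\end{equation}
We have $a=r+k$. By (\ref{eq_low}) and Proposition~\ref{prop_mult}, $m$ is the least integer with $N^m\delta_{r+k}\in\cT$. Since $\cT^{r-1}=0$, an element of $\cS^{r+k}$ is torsion if and only if it is killed by all $\de_t^{\alpha}$ with $|\alpha|=k+1$. Thus $m$ is the index of $F_{k+1}\cS^{r-1}$.

Let $\ell$ be the least integer with $F_k\cS^r\subseteq W_{\ell}\cS^r$. As $F_k\cS^r\neq0$, Lemma~\ref{lem_index} shows that $\ell\geq0$ and that $F_k\cS^r$ has index $\ell+1$. We claim that $\ell=m$. For $u\in F_k\cS^r$, we have
$$N^{m+1}u=-\sum_it_iN^m\de_{t_i}u=0,$$
so $\ell\leq m$. For the reverse inequality, consider
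$$v=(\de_{t_1}u,\ldots,\de_{t_r}u)\in F_{k+1}C^{r-1}\cap W_{\ell}C^{r-1}.$$
We have $dv=-Nu\in W_{\ell-2}C^r$, and $H^{r-1}(C)=0$ since $Z$ is a complete intersection. By (\ref{eq_vanish}) and Lemma~\ref{lem_ss}, we get $v\in W_{\ell-1}C^{r-1}$. It follows from (\ref{eq_Fk1}) that $F_{k+1}\cS^{r-1}\subseteq W_{\ell-1}\cS^{r-1}$. Lemma~\ref{lem_index} now gives $m\leq\ell$, proving the claim and the first assertion.

We have $O_k=\overline{\tau}(F_k\cS^r)\subseteq W_{n+r+\ell}\cH$. If $O_k$ were contained in $W_{n+r+\ell-1}\cH$, then every $u\in F_k\cS^r$ would have zero class in $\Gr^W_{\ell}H^r(C)$. By (\ref{eq_vanish}) and Lemma~\ref{lem_ss}, we would get $F_k\cS^r\subseteq W_{\ell-1}\cS^r$, contradicting the choice of $\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}, part iii)]
By part ii), it is enough to show that $m_r(b_Z)>m_r(\bgl)$. Since $a\geq\al(Z)\geq r$, Theorem~\ref{thm_compare}i) gives $m_r(\bgl)=m_r(\bU)$. If $\al(Z)>r$, this number is $0$, while $b_Z(-r)=0$.

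Suppose that $\al(Z)=r$. Then $\delta\in V^rB$, so $\cG_{r-1}=0$. By Proposition~\ref{prop_mult}, $m_r(b_Z)$ is the index of $\cO_X\delta_r=F_0\cS^r$. This is $m_r(\bU)+1$ by Proposition~\ref{prop_weights}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_range}]
By Theorems~\ref{thm_main} and~\ref{thm_compare}, we have
$$b_Z(s)=(s+r)\bU(s)\prod_{\mu\in E}(s+\mu),$$
and every $\mu\in E$ satisfies $\mu>a\geq\lceil\al(Z)\rceil\geq r$. Let us prove the upper bound for $\mu$.

On the open set $\{y_i\neq0\}$, the function $g$ is a unit times the pull-back of a function on $X\times\A^{r-1}$ by a smooth morphism. Hence (\ref{eq_Saito_bound}) gives $a'\leq n+r-1-\al(Z)$, which settles the case $\mu\leq a'$. If $\mu=r+j>a'$, then $\cD_X\cdot O_{j-1}\neq\cH$ by Theorem~\ref{thm_compare}ii). On the other hand, \cite[Theorem~1.7]{CDM} says that the Hodge filtration of $\cH$ is generated at level $n-\lceil\al(Z)\rceil-1$. Since $F_p\cH\subseteq O_p$ for all $p$, this gives
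\begin{equation}\label{eq_generation}
\cD_X\cdot O_{n-\lceil\al(Z)\rceil-1}=\cH.
\end{equation}
Therefore $j\leq n-\lceil\al(Z)\rceil-1$, as required.

Finally, the range for $\mu$ is empty if $a=\infty$ or if $n+r-1\leq2\lceil\al(Z)\rceil$. The latter is the stated condition on $\dim(Z)=n-r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_weights}]
The two multiplicities agree by Corollary~\ref{cor_ineq} if $\al(Z)<r$, and by Corollary~\ref{cor_range} if $\al(Z)\geq r$. The formula for $m$ is part of Proposition~\ref{prop_weights}.
\end{proof}

\section{Examples}\label{sec_examples}

We use two Thom-Sebastiani formulas. Given monic polynomials $b_1$ and $b_2$, let $b_1*b_2$ be the monic polynomial whose roots are the sums of a root of $b_1$ and a root of $b_2$, with
$$m_{\mu}(b_1*b_2)=\max\{m_{\mu_1}(b_1)+m_{\mu_2}(b_2)-1\mid\mu_1+\mu_2=\mu,\ b_1(-\mu_1)=b_2(-\mu_2)=0\}.$$
Let $h_1$ and $h_2$ be weighted homogeneous polynomials in disjoint sets of variables. The Bernstein-Sato polynomial of the ideal $(h_1,h_2)$ is $b_{h_1}*b_{h_2}$, by \cite[Theorem~5]{BMS}. The reduced Bernstein-Sato polynomials satisfy $\widetilde{b}_{h_1+h_2}=\widetilde{b}_{h_1}*\widetilde{b}_{h_2}$, by \cite[Theorem~0.8]{Saito}.

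For example, the reduced polynomial of $\sum_ix_i^{e_i}$ has simple roots, namely the numbers $-\sum_ik_i/e_i$ with $0<k_i<e_i$. Also, since $b_{wx^2}(s)=(s+1)^2(s+\tfrac12)$, the polynomial
$$h_e=wx_1^2+x_2^2+\cdots+x_e^2\qquad\text{has}\qquad\widetilde{b}_{h_e}(s)=\big(s+\tfrac{e}{2}\big)\big(s+\tfrac{e+1}{2}\big).$$

\begin{proof}[Proof of Theorem~\ref{thm_examples}]
For i), put $n=2d$ and choose distinct $c_1,\ldots,c_n\in\C$. Let $Z\subseteq\A^n$ be defined by
$$f_1=\sum_{i=1}^nx_i^2\qquad\text{and}\qquad f_2=\sum_{i=1}^nc_ix_i^2.$$
It is the cone over a smooth intersection of two quadrics $Q\subseteq\P^{n-1}$. We have $g=\sum_i(y_1+c_iy_2)x_i^2$, and at most one of the coefficients $y_1+c_iy_2$ vanishes at any point of $U$. We can absorb the other coefficients by taking square roots. Hence the singularities of $g\vert_U$ are, \'etale locally and up to a smooth factor, those of $x_1^2+\cdots+x_n^2$ and of $h_n$, and both occur. It follows that $\bU(s)=(s+d)(s+d+\tfrac12)$ and $\al(Z)=a=a'=d\geq2$.

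Corollary~\ref{cor_range} gives $E\subseteq\{d+1\}$, and (\ref{eq_generation}) gives $\cD_X\cdot O_{d-1}=\cH$. By Theorem~\ref{thm_compare}ii), the formula for $b_Z(s)$ follows if we show that $\cD_X\cdot O_{d-2}\neq\cH$. Consider the top de Rham cohomology of $\cH$:
$$H=\cH\Big/\sum_i\de_{x_i}\cH\simeq H^{n+2}_Z(\C^n,\C)\simeq H^{n-2}\big(Z\smallsetminus\{0\},\C\big).$$
For the last isomorphism we remove the origin, which is allowed since $n+3<2n$, and apply the Thom isomorphism. As $H^{n-1}(Q,\C)=0$, the Gysin sequence shows that $H$ surjects onto $H^{n-3}(Q,\C)$. This space has dimension $2d-2$, see \cite{Reid}.

On the other hand, the image of $\cD_X\cdot O_{d-2}$ in $H$ is that of $O_{d-2}$. It is spanned by the classes of
$$u=\big[x^{\beta}/f_1^{\alpha_1+1}f_2^{\alpha_2+1}\big],\qquad|\alpha|\leq d-2.$$
Euler's formula gives $\sum_i\de_{x_i}(x_iu)=\big(|\beta|+2(d-2-|\alpha|)\big)u$. Hence the class of $u$ vanishes unless $\beta=0$ and $|\alpha|=d-2$. The image thus has dimension at most $d-1<2d-2$, and so $\cD_X\cdot O_{d-2}\neq\cH$.

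Next, take coordinates $w,x_0,x_1,\ldots,x_{n-2}$ on $\A^n$, and let $Z'$ be defined by $(h_{n-2},x_0)$. The hypersurface $y_1h_{n-2}+y_2x_0=0$ is smooth where $y_2\neq0$. Where $y_1\neq0$, it is given by $h_{n-2}+(y_2/y_1)x_0=0$, which becomes $h_n=0$ after a change of coordinates. Its singularities in $U$ are therefore of the same two types as before, and $\al(Z')=d$. However,
$$b_{Z'}(s)=b_{h_{n-2}}(s+1)=(s+2)(s+d)\big(s+d+\tfrac12\big).$$

For ii), we use a product of hypersurfaces, as Torrelli \cite{Torrelli} did to produce integer roots of $b_Z(s)$. Put $\epsilon=\tfrac{1}{p(p+1)}$ and let $Z\subseteq\A^{p+3}$ be defined by
$$f_1=x_1^p+\cdots+x_{p-1}^p+x_p^{p+1}\qquad\text{and}\qquad f_2=v_1^2+v_2^2+v_3^{p(p+1)}.$$
The largest root of $\widetilde{b}_{f_1}$ is $-1+\epsilon$, and the other roots are at most $-1+\epsilon-\tfrac{1}{p+1}<-1$. The largest root of $\widetilde{b}_{f_2}$ is $-1-\epsilon$. Thus $b_{f_1}$ and $b_{f_2}$ have simple roots, and so does $b_Z=b_{f_1}*b_{f_2}$. The largest root of $b_Z$ is $-2+\epsilon$, hence $\al(Z)=2-\epsilon$.

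Where $y_1y_2\neq0$, we can rescale the variables by roots of $y_1$ and $y_2$, so $g$ is \'etale locally equal to $f_1+f_2$. This polynomial has minimal exponent $(1-\epsilon)+(1+\epsilon)=2$. Therefore $-2$ is a root of $\bU(s)$, and hence of $\bgl(s)$, but it is not a root of $b_Z(s)/(s+2)$. By Theorem~\ref{thm_main}ii), we have $b_Z(s)=\bgl(s)$.
\end{proof}

\begin{thebibliography}{CDMO24}

\bibitem[BMS06]{BMS} N.~Budur, M.~Musta\c{t}\u{a}, and M.~Saito, \emph{Bernstein-Sato polynomials of arbitrary varieties}, Compos. Math. \textbf{142} (2006), 779--797.

\bibitem[CD23]{CD} Q.~Chen and B.~Dirks, \emph{On $V$-filtration, Hodge filtration and Fourier transform}, Selecta Math. (N.S.) \textbf{29} (2023).

\bibitem[CDM22]{CDM} Q.~Chen, B.~Dirks, and M.~Musta\c{t}\u{a}, \emph{The minimal exponent and $k$-rationality for local complete intersections}, arXiv:2212.01898.

\bibitem[CDMO24]{CDMO} Q.~Chen, B.~Dirks, M.~Musta\c{t}\u{a}, and S.~Olano, \emph{$V$-filtrations and minimal exponents for local complete intersections}, J. Reine Angew. Math. \textbf{811} (2024); arXiv:2208.03277.

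\bibitem[DLY24]{DLY} D.~Davis, A.~C.~L\H{o}rincz, and R.~Yang, \emph{Archimedean zeta functions, singularities, and Hodge theory}, arXiv:2412.07849.

\bibitem[Dir23]{Dirks} B.~Dirks, \emph{Some applications of microlocalization for local complete intersection subvarieties}, arXiv:2310.15277.

\bibitem[DOR26]{DOR} B.~Dirks, S.~Olano, and D.~Raychaudhury, \emph{A Hodge theoretic generalization of $\Q$-homology manifolds II: local complete intersections}, arXiv:2607.25861.

\bibitem[LY26]{LY} A.~C.~L\H{o}rincz and R.~Yang, \emph{Filtrations on D-modules and multiplicities of roots of Bernstein-Sato polynomials}, arXiv:2609.05215.

\bibitem[Mus22]{Mustata} M.~Musta\c{t}\u{a}, \emph{Bernstein-Sato polynomials for general ideals vs. principal ideals}, Proc. Amer. Math. Soc. \textbf{150} (2022); arXiv:1906.03086.

\bibitem[MP20]{MP} M.~Musta\c{t}\u{a} and M.~Popa, \emph{Hodge ideals for $\Q$-divisors, $V$-filtration, and minimal exponent}, Forum Math. Sigma \textbf{8} (2020).

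\bibitem[Ola23]{Olano} S.~Olano, \emph{Weighted Hodge ideals of reduced divisors}, Forum Math. Sigma \textbf{11} (2023).

\bibitem[Rei72]{Reid} M.~Reid, \emph{The complete intersection of two or more quadrics}, Ph.D. thesis, University of Cambridge, 1972.

\bibitem[Sai90]{MHM} M.~Saito, \emph{Mixed Hodge modules}, Publ. Res. Inst. Math. Sci. \textbf{26} (1990), 221--333.

\bibitem[Sai94]{Saito} M.~Saito, \emph{On microlocal $b$-function}, Bull. Soc. Math. France \textbf{122} (1994), 163--184.

\bibitem[SS75]{SS} G.~Scheja and U.~Storch, \emph{\"Uber Spurfunktionen bei vollst\"andigen Durchschnitten}, J. Reine Angew. Math. \textbf{278/279} (1975), 174--190.

\bibitem[Tor07]{Torrelli} T.~Torrelli, \emph{Intersection homology D-modules and Bernstein polynomials associated with a complete intersection}, arXiv:0709.1578.

\end{thebibliography}

\end{document}
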